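\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Law}{\mathop{\mathrm{Law}}}

\begin{document}

\title[Exact purification for degenerate diffusions]{Exact purification for degenerate diffusions and Markov feedbacks in mean field control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a controlled stochastic differential equation with Borel coefficients whose volatility may be controlled and degenerate. It is shown that, given any non-relaxed control and finitely many integrable rewards, there is a single non-randomized Markov feedback, together with a weak solution of the closed-loop equation, which produces exactly the same expected rewards. Neither convexity nor atomlessness is assumed. It is further shown that in McKean--Vlasov control with Lipschitz coefficients, non-randomized Markov controls and open-loop controls have the same value, with no convexity or ellipticity condition. The proofs combine the pasting of conditional laws with a Lyapunov-type lemma derived from concentration of measure.
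\end{abstract}

\maketitle

\section{Introduction}

A controller who knows the present state should gain nothing from remembering the past. For diffusions which may be degenerate, the classical form of this principle rests on convexity. Fix a horizon $T>0$, a probability $\nu$ on $\R^d$, a standard Borel space $A$ of actions, and Borel functions
\[(b,\sigma,f)\colon[0,T]\times\R^d\times A\to\R^d\times\R^{d\times d'}\times\R^k,\qquad g\colon\R^d\to\R^k.\]
A \emph{control} is a filtered probability space carrying a Brownian motion $W$, a progressively measurable $A$-valued process $\alpha$, and a continuous adapted process $X$ such that
\begin{align}\label{eq:sde}
dX_t=b(t,X_t,\alpha_t)\,dt+\sigma(t,X_t,\alpha_t)\,dW_t,\qquad X_0\sim\nu,
\end{align}
and $E[\int_0^T(|b|+|\sigma|^2)(t,X_t,\alpha_t)\,dt]<\infty$. It is called \emph{Markov} if $\alpha_t=u(t,X_t)$ holds $dt\otimes P$-almost everywhere for a Borel function $u\colon[0,T]\times\R^d\to A$. As in \cite{lacker}, this asks for a weak solution of the closed-loop equation, and not for uniqueness. A control is \emph{admissible} if $E[\int_0^T|f(t,X_t,\alpha_t)|\,dt+|g(X_T)|]<\infty$, in which case its \emph{performance} is the vector
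\[J:=E\Big[\int_0^Tf(t,X_t,\alpha_t)\,dt+g(X_T)\Big]\in\R^k.\]

\begin{theorem*}[Gy\"ongy, Brunick--Shreve]
Assume that $\{(b,\sigma\sigma^\top,f)(t,x,a):a\in A\}$ is convex for all $t$ and $x$. Then every admissible control has the same performance as some admissible Markov control.
\end{theorem*}

This follows from the mimicking theorem \cite{gyongy}, \cite[Corollary 3.7]{brunick} and a measurable selection. Without convexity the same argument only produces a relaxed feedback, namely the conditional law of $\alpha_t$ given $X_t$. In static problems such randomization is removed by the theorem of Dvoretzky, Wald, and Wolfowitz \cite{dww}, provided that the observation is atomless. The state of a degenerate diffusion may have atoms, and changing the feedback at one time changes the law of the state at all later times. The first result says that the convexity assumption can nevertheless be deleted.

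\begin{theorem}\label{thm:exact}
Every admissible control has exactly the same performance as some admissible Markov control.
\end{theorem}

The point of the theorem is that one feedback matches all $k$ rewards at once. No lottery among several feedbacks is needed, so the result covers equality and inequality constraints as well as arbitrary functions of finitely many expectations.

The second result concerns mean field control, where dynamics and reward depend on the whole law $\mu_t:=\Law(X_t)$:
\begin{align}
dX_t&=b(t,X_t,\mu_t,\alpha_t)\,dt+\sigma(t,X_t,\mu_t,\alpha_t)\,dW_t,\qquad X_0\sim\nu,\label{eq:mkv}\\
J&:=E\Big[\int_0^Tf(t,X_t,\mu_t,\alpha_t)\,dt+g(X_T,\mu_T)\Big]\in\R.\nonumber
\end{align}
Denote by $(\cP_2,\cW_2)$ the quadratic Wasserstein space over $\R^d$. Assume that $\nu\in\cP_2$ and that $A$ is a Polish metric space, and write $|a|$ for the distance of $a$ to a fixed point of $A$. The hypotheses are the following.
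\begin{itemize}
\item[(H1)] The functions $b,\sigma,f,g$ are Borel, and continuous in $(x,\mu,a)\in\R^d\times\cP_2\times A$.
\item[(H2)] The functions $b,\sigma$ are Lipschitz in $(x,\mu)$, uniformly in $(t,a)$.
\item[(H3)] $|b|^2+|\sigma|^2+|f|+|g|\le C(1+|x|^2+\cW_2(\mu,\delta_0)^2+|a|^2)$ for a constant $C$.
\end{itemize}
Controls and Markov controls for \eqref{eq:mkv} are defined as before, now with the requirement that $E[\sup_t|X_t|^2+\int_0^T|\alpha_t|^2dt]<\infty$.

\begin{theorem}\label{thm:mkv}
Assume (H1)--(H3). For every control of \eqref{eq:mkv}, with marginals $(\mu_t)$ and reward $J$, and for every $\varepsilon>0$, there is a Markov control which uses finitely many actions and whose marginals $(\mu'_t)$ and reward $J'$ satisfy
\[\sup_{t\le T}\cW_2(\mu_t,\mu'_t)\le\varepsilon\quad\text{and}\quad|J-J'|\le\varepsilon.\]
In particular, the supremum of $J$ over all controls equals the supremum over Markov controls.
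\end{theorem}

Both statements are sharp in several respects. Theorem \ref{thm:exact} fails for countably many rewards and for relaxed controls. Theorem \ref{thm:mkv} fails with $\varepsilon=0$. Both fail if the closed-loop equation is required to have a unique solution. Examples are given in Section \ref{sec:examples}.

\vspace{0.5em}

For a single reward and regular coefficients, nearly optimal Markov strategies are constructed in \cite[Chapter 5]{krylovbook} under nondegeneracy and in certain degenerate cases. The strategies of \cite{krylovadjoint} are Markov with respect to an additional, adjoint process. The compactness methods of \cite{bhatt,elkaroui,kurtz} allow for degeneracy and lead to relaxed Markov controls, which can be made strict under convexity; see \cite{dufour} for problems with constraints. In discrete time, deterministic Markov policies suffice for finitely many rewards if the initial law and the transitions are atomless \cite{feinberg}.

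In mean field control, the question whether open-loop and feedback values agree is discussed, for Lipschitz feedbacks, in \cite[Section 6]{phamwei}. Lacker \cite[Theorem 2.3]{lacker} shows that Markov controls suffice, also for degenerate volatility, under Filippov's convexity condition. Djete \cite[Theorem 2.14]{djete} proves the equivalence of open-loop and closed-loop formulations without convexity, but under nondegeneracy; see \cite{cecchin} for the role of that assumption. His setting includes common noise and interaction through the law of the control, neither of which is treated here. Theorem \ref{thm:mkv} dispenses with convexity and nondegeneracy simultaneously. This contrasts with discrete time, where non-randomized feedbacks can be strictly suboptimal \cite{motte}.

Two ingredients of the proofs are borrowed. Resampling a process at grid times from its conditional law given the current state goes back to \cite{derman} and is the basis of \cite{brunick}. The relation between entropy and distance in product spaces is the one behind the blowing-up lemma \cite{marton}, and is used here through McDiarmid's inequality \cite{mcdiarmid}. The new step is Lemma \ref{lem:balance}, which makes it possible to freeze almost all of the randomization while keeping finitely many expectations fixed.

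\vspace{0.5em}

Section \ref{sec:main} contains the proofs, with Theorem \ref{thm:exact} in a form which also covers path-dependent equations. Section \ref{sec:applications} collects consequences and examples. Standard facts on martingale problems and on McKean--Vlasov equations are recalled in Appendices \ref{app:mp} and \ref{app:mkv}.

\section{Main results}\label{sec:main}

Let $\X:=C([0,T];\R^d)$ with the supremum norm $\|\cdot\|$. Two cases are treated at once. In the \emph{Markov case}, put $S:=\R^d$ and $Y_t:=X_t$. In the \emph{path-dependent case}, put $S:=\X$ and $Y_t:=X_{\cdot\wedge t}$. The norm of $S$ is written $|\cdot|$. The functions $b,\sigma,f$ are Borel on $Z:=[0,T]\times S\times A$, the function $g$ is Borel on $S$, and all of them are evaluated at $Y_t$ in place of $X_t$. Set $c:=\sigma\sigma^\top$.

A nonempty standard Borel space is the image of $[0,1]$ under a Borel map with a Borel right inverse. Composing the data with this map shows that it is enough to prove Theorem \ref{thm:exact} for $A=[0,1]$. Until Section \ref{sec:mkv}, $A$ is therefore assumed to be a compact subset of $[0,1]$.

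Controls are identified with their laws on the Polish space $\Omega:=\X\times L^1([0,T];A)$, which carries the canonical process $(X,\alpha)$ and the filtration $(\cF_t)$ described in Appendix \ref{app:mp}. The \emph{occupation measure} of a probability $P$ on $\Omega$ is the measure $m_P$ on $Z$ given by
\[m_P(F):=E_P\Big[\int_0^TF(t,Y_t,\alpha_t)\,dt\Big].\]

\begin{definition}\label{def:control}
The set $\cC$ consists of all probabilities $P$ on $\Omega$ such that $X_0\sim\nu$, $m_P(|b|+|\sigma|^2)<\infty$, and
\[M^\varphi_t:=\varphi(X_t)-\int_0^t\Big(b(s,Y_s,\alpha_s)\cdot\nabla\varphi(X_s)+\frac12\mathrm{tr}\big(c(s,Y_s,\alpha_s)\nabla^2\varphi(X_s)\big)\Big)ds\]
is a $P$-martingale for every $\varphi\in C_c^\infty(\R^d)$.
\end{definition}

\begin{definition}
A \emph{rule} is a Borel function $u\colon[0,T]\times S\to[0,1]$. It is called \emph{$\Lambda$-Lipschitz} if $u(t,\cdot)$ is $\Lambda$-Lipschitz for every $t$. Its \emph{defect} under $P$ is
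\[D_P(u):=E_P\Big[\int_0^T|\alpha_t-u(t,Y_t)|\,dt\Big].\]
\end{definition}

Note that $D_P(u)$ is the integral of $(t,y,a)\mapsto|a-u(t,y)|$ with respect to $m_P$. It can thus be treated as one more reward.

\subsection{Pasting along a grid}

The first lemma writes an occupation measure as an average over controls of small defect, indexed by a cube of high dimension. The cube $[0,1]^N$ is equipped with Lebesgue measure $\lambda$ and the distance $d_N(v,w):=\frac1N\sum_{j=1}^N|v_j-w_j|$.

\begin{lemma}\label{lem:paste}
Let $P\in\cC$ and $\varepsilon>0$. There is $\Lambda\ge1$ such that, for every sufficiently large $N$, there are probabilities $P_v$ on $\Omega$ and $\Lambda$-Lipschitz rules $u_v$, depending measurably on $v\in[0,1]^N$, with the following properties.
\begin{itemize}
\item[(i)] $P_v\in\cC$ for $\lambda$-almost every $v$, and $\int m_{P_v}\,\lambda(dv)=m_P$.
\item[(ii)] $\int D_{P_v}(u_v)\,\lambda(dv)\le2\varepsilon$.
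\item[(iii)] $\int_0^T\sup_y|u_v(t,y)-u_w(t,y)|\,dt\le\Lambda T\,d_N(v,w)$ for all $v,w$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: the grid.} Let $\mu_t$ be the law of $Y_t$ and disintegrate
\[m_P(dt,dy,da)=dt\,\mu_t(dy)\,\kappa(t,y,da).\]
Almost every $t$ is \emph{regular}, in the sense that $(Y_t,\alpha_t)$ has the law $\mu_t(dy)\kappa(t,y,da)$. The quantile function
\[q(t,y,r):=\min\{a\in A:\kappa(t,y,A\cap[0,a])\ge r\},\qquad r\in[0,1],\]
is Borel, and $q(t,y,\cdot)$ maps the uniform law to $\kappa(t,y,\cdot)$. Bounded Lipschitz functions are dense in $L^1$ of any finite Borel measure on a Polish space. Hence there are $\Lambda\ge1$ and a continuous $\tilde q\colon[0,T]\times S\times[0,1]\to[0,1]$, which is $\Lambda$-Lipschitz in each variable, such that
\[e(t):=\int_S\int_0^1|q-\tilde q|(t,y,r)\,dr\,\mu_t(dy)\quad\text{satisfies}\quad\int_0^Te(t)\,dt\le\varepsilon.\]
Extend $\alpha$ and $Y$ constantly beyond $T$ and put
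\[\Delta(s,t):=E_P\big[|\alpha_t-\alpha_s|+\min\{\Lambda|Y_t-Y_s|,1\}\big].\]
By continuity of translations in $L^1$ and bounded convergence, $\int_0^T\Delta(s,s+r)\,ds\to0$ as $r\downarrow0$.

Let $h:=T/N$. For $\theta\in(0,h)$ put $t_j:=\theta+(j-1)h$ for $j=1,\dots,N$, and
\[R(\theta):=\sum_{j=1}^N\Big(h\,e(t_j)+\int_0^h\Delta(t_j,t_j+r)\,dr\Big).\]
Then, as $N\to\infty$,
\[\frac1h\int_0^hR(\theta)\,d\theta=\int_0^Te(s)\,ds+\frac1h\int_0^h\int_0^T\Delta(s,s+r)\,ds\,dr\le\varepsilon+o(1).\]
For every large $N$ one can thus fix $\theta$ such that $t_1,\dots,t_N$ are regular and $h+R(\theta)\le2\varepsilon$. Put $t_0:=0$, $t_{N+1}:=T$, and $I_j:=[t_j,t_{j+1})$, with $T$ added to $I_N$. Define
\[u_v(t,y):=\tilde q(t_j,y,v_j)\quad\text{for }t\in I_j,\ j\ge1,\qquad u_v(t,y):=0\quad\text{for }t\in I_0.\]
These rules are $\Lambda$-Lipschitz. They satisfy (iii), as each $I_j$ has length at most $h$.

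\emph{Step 2: the measures.} For $j\ge1$ let $P^j(\cdot\,|\,y,a)$ be a regular conditional distribution of $P$ given $\xi_j:=(Y_{t_j},\alpha_{t_j})$. For $v\in[0,1]^N$ let $Q_v$ be the law of the Markov chain $(\omega_0,\dots,\omega_N)$ in $\Omega$ with $\omega_0\sim P$ and
\[\omega_j\sim P^j\big(\cdot\,\big|\,y_j,q(t_j,y_j,v_j)\big),\quad\text{where }y_j:=Y_{t_j}(\omega_{j-1}).\]
Let $Q:=\lambda(dv)Q_v(d\omega_0,\dots,d\omega_N)$, and denote the first coordinate by $V$. Under $Q$, for every $j\ge1$,
\begin{align}\label{eq:chain}
\omega_j\sim P\quad\text{and}\quad\xi_j(\omega_j)=(y_j,q(t_j,y_j,V_j))\text{ almost surely.}
\end{align}
Indeed, $\omega_{j-1}$ has law $P$ by induction and is independent of $V_j$. Since $t_j$ is regular, $(y_j,q(t_j,y_j,V_j))$ has the law of $\xi_j$ under $P$, and this gives \eqref{eq:chain}.

Define $(X'_t,\alpha'_t):=(X_t,\alpha_t)(\omega_j)$ for $t\in I_j$. By \eqref{eq:chain} one has $Y_{t_j}(\omega_j)=Y_{t_j}(\omega_{j-1})$. Hence, almost surely, $X'$ is continuous and the associated process $Y'$ satisfies $Y'_t=Y_t(\omega_j)$ on $[t_j,t_{j+1}]$. Redefine $X'$ as a fixed path on the exceptional set, and let $P_v$ be the law of $(X',\alpha')$ under $Q_v$. Every $\omega_j$ has law $P$ under $Q$, so $\int m_{P_v}\,\lambda(dv)=m_P$. For almost every $v$ it follows that $m_{P_v}(|b|+|\sigma|^2)<\infty$, and $X_0\sim\nu$ under $P_v$ because $\omega_0\sim P$ under $Q_v$.

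To check the martingale property, let $t_j\le r\le s\le t_{j+1}$ and let $H$ be bounded and $\cF_r$-measurable. For $j\ge1$,
\[E_Q\big[(H(M^\varphi_s-M^\varphi_r))(\omega_j)\,\big|\,V,\omega_0,\dots,\omega_{j-1}\big]
=E_P\big[H(M^\varphi_s-M^\varphi_r)\,\big|\,\xi_j\big](\omega_j)=0,\]
because $\xi_j$ is $\cF_r$-measurable. For $j=0$ the left hand side vanishes since $\omega_0$ is independent of $V$. Therefore $M^\varphi(X',\alpha')$ is a $Q$-martingale in the filtration generated by $(X',\alpha')$ and enlarged at time zero by $V$. Countably many identities characterize the martingale condition (Appendix \ref{app:mp}), so conditioning on $V=v$ proves (i).

\emph{Step 3: the defect.} For $t\in I_j$ with $j\ge1$, \eqref{eq:chain} yields
\[|\alpha'_t-u_V(t,Y'_t)|\le|\alpha_t-\alpha_{t_j}|(\omega_j)+|q-\tilde q|(t_j,y_j,V_j)+\min\{\Lambda|Y_t-Y_{t_j}|(\omega_j),1\}.\]
The right hand side has expectation $\Delta(t_j,t)+e(t_j)$, and the interval $I_0$ contributes at most $h$. Hence the integral in (ii) is at most $h+R(\theta)\le2\varepsilon$.
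\end{proof}

\subsection{A Lyapunov-type lemma on the cube}

A single $P_v$ has the wrong performance in general, while the average of all $P_v$ has a large defect. The next lemma provides an average which has the right performance and is concentrated near one point. It is essential that $N_0$ does not depend on $\Phi$.

\begin{lemma}\label{lem:balance}
For $k\in\mathbb{N}$ and $\eta\in(0,1)$ there is $N_0=N_0(k,\eta)$ with the following property. Let $N\ge N_0$, let $G\subset[0,1]^N$ be a Borel set with $\lambda(G)=1$, and let $\Phi\colon G\to\R^k$ be Borel and $\lambda$-integrable. Then there are $w\in[0,1]^N$ and a probability $\pi$ on $G$ such that $\Phi$ is $\pi$-integrable,
\[\int\Phi\,d\pi=\int\Phi\,d\lambda,\quad\text{and}\quad\int d_N(v,w)\,\pi(dv)\le\eta.\]
\end{lemma}

\begin{proof}
One may assume that $\int\Phi\,d\lambda=0$. Consider the smallest linear subspace which contains $\Phi$ almost surely, and remove a null set from $G$ so that it contains $\Phi(G)$. If the subspace is $\{0\}$, take $\pi=\delta_w$ for any $w\in G$. Otherwise identify it with $\R^l$, where $1\le l\le k$. Then $\theta\mapsto\int|\theta\cdot\Phi|\,d\lambda$ is a norm on $\R^l$. By John's theorem \cite{john}, every norm on $\R^l$ is within a factor $\sqrt l$ of a Euclidean one. After composing $\Phi$ with an invertible linear map, which does not affect the claim, one has
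\begin{align}\label{eq:john}
|\theta|\le\int|\theta\cdot\Phi|\,d\lambda\le\sqrt k\,|\theta|\quad\text{for all }\theta\in\R^l.
\end{align}

Put $\gamma:=\eta/2$ and $\delta:=\gamma/(2\sqrt k)$. For $z\in\mathbb{Z}^l$ let
\[G_z:=\{v\in G:\Phi(v)\in\delta z+[0,\delta)^l\}\quad\text{and}\quad p_z:=\lambda(G_z).\]
All sums below run over those $z$ for which $p_z>0$. On $G_z$ it holds that $|z_i|\le|\Phi_i|/\delta+1$, so \eqref{eq:john} gives $\sum_zp_z|z|_1\le k(\sqrt k/\delta+1)$. Gibbs' inequality with respect to the probability weights $3^{-l}2^{-|z|_1}$ implies
\[\sum_zp_z\log\frac1{p_z}\le k\log3+k\Big(\frac{\sqrt k}\delta+1\Big)\log2=:H_0.\]

McDiarmid's inequality \cite{mcdiarmid} states that a measurable function $\psi$ on $[0,1]^N$ which changes by at most $1/N$ when one coordinate is changed satisfies
\[\lambda\Big(\psi\le\int\psi\,d\lambda-s\Big)\le e^{-2Ns^2}\quad\text{for }s\ge0.\]
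Apply it to $\psi=d_N(\cdot,G_z)$ and $s=\int\psi\,d\lambda$. As $\psi$ vanishes on $G_z$, this gives $2Ns^2\le\log(1/p_z)$. By Jensen's inequality,
\[\int\sum_zp_z\,d_N(w,G_z)\,\lambda(dw)\le\sum_zp_z\sqrt{\frac{\log(1/p_z)}{2N}}\le\sqrt{\frac{H_0}{2N}}.\]
Choose $N_0>H_0/(2\gamma^2)$, which depends only on $k$ and $\eta$. For $N\ge N_0$ the right hand side is smaller than $\gamma$. So there are $w$ and points $v_z\in G_z$ with $\sum_zp_z\,d_N(v_z,w)\le\gamma$. Let $\pi_0:=\sum_zp_z\delta_{v_z}$. Since $|\Phi(v_z)-\Phi|\le\delta\sqrt k$ on $G_z$, the function $\Phi$ is $\pi_0$-integrable, and $y:=\int\Phi\,d\pi_0$ satisfies $|y|\le\delta\sqrt k=\gamma/2$.

It remains to remove the error $y$. The set $\{\int\zeta\Phi\,d\lambda:\|\zeta\|_\infty\le1/2\}$ is convex, and compact by weak$^*$ compactness of balls in $L^\infty(\lambda)$. Its support function is $\frac12\int|\theta\cdot\Phi|\,d\lambda\ge|\theta|/2$, so it contains the closed ball of radius $1/2$. Thus there is $\zeta$ with $\|\zeta\|_\infty\le1/2$ and $\int\zeta\Phi\,d\lambda=-(1-\gamma)y/\gamma$. Let $\pi_1$ be the probability with density $1+\zeta-\int\zeta\,d\lambda$, and set $\pi:=(1-\gamma)\pi_0+\gamma\pi_1$. Then $\int\Phi\,d\pi=0$, and $d_N\le1$ gives $\int d_N(v,w)\,\pi(dv)\le2\gamma=\eta$.
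\end{proof}

The two lemmas combine to the following statement. The fact that $\Lambda$ is chosen before $k$ and $F$ is what is needed for mean field control.

\begin{proposition}\label{prop:step}
Let $P\in\cC$ and $\varepsilon>0$. There is $\Lambda$ such that, for every $k$ and every Borel $m_P$-integrable $F\colon Z\to\R^k$, there are $P'\in\cC$ and a $\Lambda$-Lipschitz rule $u$ for which $F$ is $m_{P'}$-integrable,
\[m_{P'}(F)=m_P(F),\quad\text{and}\quad D_{P'}(u)\le\varepsilon.\]
\end{proposition}

\begin{proof}
Take $\Lambda$ from Lemma \ref{lem:paste}, applied with $\varepsilon/3$, and fix $\eta\in(0,1)$ with $\Lambda T\eta\le\varepsilon/3$. Given $F$, choose $N\ge N_0(k+2,\eta)$ large enough for Lemma \ref{lem:paste}. Let $G$ be a Borel set of full measure on which $P_v\in\cC$ and $m_{P_v}(|F|)<\infty$. By (i), the function
\[\Phi(v):=\Big(m_{P_v}(F),\ m_{P_v}(|F|+|b|+|\sigma|^2),\ D_{P_v}(u_v)\Big)\in\R^{k+2}\]
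is $\lambda$-integrable. Let $w$ and $\pi$ be given by Lemma \ref{lem:balance}, and put $P':=\int P_v\,\pi(dv)$ and $u:=u_w$. The second entry of $\Phi$ shows that $|F|+|b|+|\sigma|^2$ is $m_{P'}$-integrable, so $P'\in\cC$. The first entry gives $m_{P'}(F)=m_P(F)$. The last entry, together with (ii) and (iii), gives
\[D_{P'}(u_w)\le\int\big(D_{P_v}(u_v)+\Lambda T\,d_N(v,w)\big)\,\pi(dv)\le\frac{2\varepsilon}3+\Lambda T\eta\le\varepsilon.\qedhere\]
\end{proof}

\subsection{Exact purification}

Proposition \ref{prop:step} is now iterated, and at each stage the defects of all earlier rules are added to the list of rewards. This prevents the controls from converging to a relaxed one.

\begin{lemma}\label{lem:limit}
Let $P_n$ be probabilities on $\Omega$ under which the laws of $X$ are tight. Let $u_j$ be Lipschitz rules such that $D_{P_n}(u_j)\le2^{-j}$ whenever $n\ge j$. Then a subsequence of $(P_n)$ converges weakly to a probability $P^*$ on $\Omega$, and there is a Borel $u\colon[0,T]\times S\to A$ such that $\alpha_t=u(t,Y_t)$ holds $dt\otimes P^*$-almost everywhere.
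\end{lemma}

\begin{proof}
Pass to a subsequence along which the laws of $X$ converge to some $\rho$. The map $U_j\colon\X\to L^1([0,T];[0,1])$ given by $U_j(x):=(u_j(t,Y_t(x)))_{t\le T}$ is continuous by bounded convergence. Hence
\[E_\rho\big[\|U_i-U_j\|_{L^1}\big]=\lim_nE_{P_n}\big[\|U_i(X)-U_j(X)\|_{L^1}\big]\le2^{-i}+2^{-j}.\]
Let $u:=\limsup_ju_j$ and $U(x):=(u(t,Y_t(x)))_{t\le T}$. The bound shows that $u_j(t,Y_t)$ converges to $u(t,Y_t)$ almost everywhere for $dt\otimes\rho$, and that $E_\rho[\|U-U_j\|_{L^1}]\le2^{-j}$. If $\psi$ is a bounded $1$-Lipschitz function on $\X\times L^1([0,T];[0,1])$, then comparing with $\psi(X,U_j(X))$ gives
\[\limsup_n\big|E_{P_n}[\psi(X,\alpha)]-E_\rho[\psi(X,U(X))]\big|\le2\cdot2^{-j}\quad\text{for every }j.\]
So $P_n$ converges weakly to the law $P^*$ of $(X,U(X))$ under $\rho$. As $\Omega$ is closed in the larger space, $P^*(\Omega)=1$. Finally, redefine $u$ as $\min A$ wherever it does not belong to $A$.
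\end{proof}

\begin{theorem}\label{thm:general}
In the Markov case as well as in the path-dependent case, every admissible control has the same performance as an admissible control of the form $\alpha_t=u(t,Y_t)$ with $u\colon[0,T]\times S\to A$ Borel.
\end{theorem}

\begin{proof}[\bf Proof of Theorem \ref{thm:general} and Theorem \ref{thm:exact}]
One may assume that $g=0$. Otherwise extend the horizon to $T+1$, and on $(T,T+1]$ let $b$ and $\sigma$ vanish and let the running reward be $g(Y_T)$, which is then a function of $Y_t$. Let $P\in\cC$ be admissible.

\emph{Step 1: a weight.} The function $\Gamma:=(f,b,c)$ is $m_P$-integrable. Choose bounded continuous functions $\Gamma_i$ on $Z$ with $m_P(|\Gamma-\Gamma_i|)\le4^{-i}$. Then $\sum_i2^i|\Gamma-\Gamma_i|$ is integrable. Write it as a countable sum of positive multiples of indicators and, using outer regularity, enlarge the sets involved to open ones. This produces a lower semicontinuous $\Psi\colon Z\to[0,\infty]$ with
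\begin{align}\label{eq:weight}
K:=m_P(\Psi)<\infty\quad\text{and}\quad|\Gamma-\Gamma_i|\le2^{-i}\Psi\ \text{ on all of }Z,\text{ for every }i.
\end{align}

\emph{Step 2: iteration.} Put $P_0:=P$. Obtain $P_n$ and $u_n$ by applying Proposition \ref{prop:step} to $P_{n-1}$, with $\varepsilon=2^{-n}$ and
\[F=\big(f,\ \Psi1_{\{\Psi<\infty\}},\ 1_{\{\Psi=\infty\}},\ |a-u_1|,\dots,|a-u_{n-1}|\big).\]
By induction, $P_n\in\cC$ and
\begin{align}\label{eq:invariants}
m_{P_n}(f)=m_P(f),\qquad m_{P_n}(\Psi)=K,\qquad D_{P_n}(u_j)\le2^{-j}\quad\text{for }j\le n.
\end{align}

\emph{Step 3: tightness.} Let $\tau\le\tau'\le\min\{\tau+\delta,T\}$ be stopping times. By \eqref{eq:weight} and \eqref{eq:invariants},
\[E_{P_n}\Big[\int_\tau^{\tau'}(|b|+\mathrm{tr}\,c)(t,Y_t,\alpha_t)\,dt\Big]\le\beta(\delta):=(1+d)\inf_i\big(\delta\|\Gamma_i\|_\infty+2^{-i}K\big).\]
Therefore $E_{P_n}[|X_{\tau'}-X_\tau|]\le\beta(\delta)+\sqrt{\beta(\delta)}$. Here $\beta$ is finite and $\beta(\delta)\to0$ as $\delta\downarrow0$. Since the initial law is fixed, Aldous' criterion \cite[Theorem 16.10]{billingsley} shows that the laws of $X$ are tight in the Skorokhod space, and hence in $\X$ because the paths are continuous. Let $P^*$ and $u$ be given by Lemma \ref{lem:limit}, and pass to the corresponding subsequence.

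\emph{Step 4: the limit.} One has $m_{P_n}\to m_{P^*}$ weakly, so $m_{P^*}(\Psi)\le K$ by lower semicontinuity. In particular $\Gamma$ is $m_{P^*}$-integrable. For $r\le s$, $H\in C_b(\Omega)$, and bounded continuous vector-valued $\chi$, it holds that
\begin{align}\label{eq:convergence}
E_{P_n}\Big[H\int_r^s\chi(X_t)\cdot\Gamma(t,Y_t,\alpha_t)\,dt\Big]\to E_{P^*}\Big[H\int_r^s\chi(X_t)\cdot\Gamma(t,Y_t,\alpha_t)\,dt\Big].
\end{align}
Indeed, with $\Gamma_i$ in place of $\Gamma$ the random variable is bounded and continuous on $\Omega$. By \eqref{eq:weight}, this replacement changes each of the expectations by at most $\|H\|_\infty\|\chi\|_\infty2^{-i}K$.

From \eqref{eq:invariants} and \eqref{eq:convergence} one obtains $m_{P^*}(f)=m_P(f)$. Choosing $\chi=(0,\nabla\varphi,\frac12\nabla^2\varphi)$ shows that $E_{P^*}[H(M^\varphi_s-M^\varphi_r)]=0$ for all bounded continuous $\cF_r$-measurable $H$. Thus $P^*\in\cC$, and $P^*$ is the law of the required control.
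\end{proof}

\subsection{Mean field interaction}\label{sec:mkv}

Consider now \eqref{eq:mkv} under (H1)--(H3), in the Markov case. When $A$ is finite it is regarded as a subset of $[0,1]$, and the following notation is used. For a continuous flow $\mu=(\mu_t)$ in $\cP_2$, let $\cC(\mu)$ be the set of Definition \ref{def:control} for the frozen coefficients $(b,\sigma)(t,x,\mu_t,a)$. Write $\mu^P$ for the flow of marginals of $X$ under $P$. The laws of the controls of \eqref{eq:mkv} form the set
\[\cM:=\{P:E_P[\|X\|^2]<\infty\text{ and }P\in\cC(\mu^P)\}.\]

\begin{lemma}\label{lem:mkvstep}
Let $A$ be finite, $P\in\cM$, and $\varepsilon>0$. There are $P^k\in\cM$ and Lipschitz rules $u^k$ such that $m_{P^k}\to m_P$ weakly and $\limsup_kD_{P^k}(u^k)\le\varepsilon$.
\end{lemma}

\begin{proof}
Let $F_1,F_2,\dots\in C_b(Z)$ be a convergence determining sequence. Apply Proposition \ref{prop:step} within $\cC(\mu^P)$ to $F=(F_1,\dots,F_k)$. This yields $Q^k\in\cC(\mu^P)$ and $\Lambda$-Lipschitz rules $u^k$, with $\Lambda$ independent of $k$, such that $D_{Q^k}(u^k)\le\varepsilon$ and $m_{Q^k}\to m_P$ weakly. By Lemma \ref{lem:compact}(a),
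\[r_k:=\sup_{t\le T}\cW_2(\mu^{Q^k}_t,\mu^P_t)\to0.\]

Realize $Q^k$ by a weak solution $(X^k,\alpha^k,W^k)$ of the frozen equation. On the same space, let $\bar X^k$ solve \eqref{eq:mkv} with the same initial value, the same $\alpha^k$, and the same $W^k$. Let $P^k\in\cM$ be the law of $(\bar X^k,\alpha^k)$. Lemma \ref{lem:stability} gives $E[\|\bar X^k-X^k\|]\le Cr_k$. Testing with bounded Lipschitz functions shows that $m_{P^k}\to m_P$ weakly. Moreover,
\[D_{P^k}(u^k)\le D_{Q^k}(u^k)+\Lambda T\,E[\|\bar X^k-X^k\|]\le\varepsilon+C\Lambda Tr_k.\qedhere\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:mkv}]
\emph{Step 1: finitely many actions.} Take a dense sequence in $A$ which starts with the reference point. Let $\iota_n(a)$ be the first of the points nearest to $a$ among its first $n$ members. Then $\iota_n$ is Borel, $\iota_n(a)\to a$, and $|\iota_n(a)|\le2|a|$. Let $X^n$ solve \eqref{eq:mkv} with $\iota_n(\alpha)$ in place of the given $\alpha$. By Lemma \ref{lem:stability} and dominated convergence, $E[\|X^n-X\|^2]\to0$. Hence the marginals converge uniformly in $\cW_2$, and the rewards converge by (H1), (H3), and uniform integrability. One may therefore assume that $A$ is finite. Let $P\in\cM$ be the given control.

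\emph{Step 2: iteration.} Let $\mathrm{dist}$ metrize weak convergence of finite measures on $Z$. By Lemma \ref{lem:compact}(a) and (c), it suffices to find for every $\delta>0$ a Markov control $P^*\in\cM$ with $\mathrm{dist}(m_{P^*},m_P)\le\delta$. There are $P_n\in\cM$ and Lipschitz rules $u_n$ such that
\[\mathrm{dist}(m_{P_n},m_P)<\delta\quad\text{and}\quad D_{P_n}(u_j)<2^{-j}\quad\text{for }j\le n.\]
To see this, start with $P_0:=P$, apply Lemma \ref{lem:mkvstep} to $P_{n-1}$ with $\varepsilon=2^{-n-1}$, and let $(P_n,u_n):=(P^k,u^k)$ for a large $k$. The finitely many strict inequalities satisfied by $P_{n-1}$ carry over to $P^k$ by Lemma \ref{lem:compact}(b).

\emph{Step 3: the limit.} By Lemma \ref{lem:compact} and Lemma \ref{lem:limit}, along a subsequence $P_n$ converges weakly to some $P^*$ under which $\alpha_t=u(t,X_t)$, and the laws of $X$ converge in the quadratic Wasserstein distance on $\X$. In particular $E_{P^*}[\|X\|^2]<\infty$ and $\mu^{P_n}\to\mu^{P^*}$ uniformly in $\cW_2$.

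For $\varphi\in C_c^\infty(\R^d)$, denote by $M^{\varphi,n}$ and $M^{\varphi,*}$ the processes of Definition \ref{def:control} for the flows $\mu^{P_n}$ and $\mu^{P^*}$. By (H2) and (H3), $M^{\varphi,n}_t\to M^{\varphi,*}_t$ uniformly on $\Omega$, and $M^{\varphi,*}_t$ is bounded and continuous on $\Omega$. The identities $E_{P_n}[H(M^{\varphi,n}_s-M^{\varphi,n}_r)]=0$, for bounded continuous $\cF_r$-measurable $H$, therefore pass to the limit. This shows that $P^*\in\cM$. Finally $m_{P_n}\to m_{P^*}$ weakly, so $\mathrm{dist}(m_{P^*},m_P)\le\delta$.
\end{proof}

\section{Applications and examples}\label{sec:applications}

\subsection{Constraints and nonlinear criteria}

\begin{corollary}
In the setting of Theorem \ref{thm:exact}, the performances of admissible Markov controls form a convex subset of $\R^k$. For every function $\Theta\colon\R^k\to[-\infty,\infty)$, the supremum of $\Theta(J)$ over admissible controls equals the supremum over admissible Markov controls. If the first is attained, then so is the second.
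\end{corollary}

\begin{proof}
The two sets of performances coincide by Theorem \ref{thm:exact}. The admissible elements of $\cC$ form a convex set, on which $J$ is affine.
\end{proof}

Since $\Theta$ may take the value $-\infty$ and the rewards may be indicators, this includes chance constraints, almost sure terminal constraints, and mean-variance criteria.

\subsection{Comparison of formulations}

\begin{corollary}
Consider the McKean--Vlasov control problem of \cite{lacker} under the hypotheses of Theorem 2.4 there, that is, Assumptions A and B with $p'=2$ and an initial law having a moment of order larger than two. Then the Markovian, the strong open-loop, and the relaxed formulation have the same value.
\end{corollary}

\begin{proof}
The cited theorem states that the strong and the relaxed value agree. Its hypotheses imply (H1)--(H3), and by its coercivity condition a control which is not square integrable has reward $-\infty$. By Theorem \ref{thm:mkv} the strong value is at most the Markovian one. The latter is at most the relaxed value, as Markov controls are special relaxed controls.
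\end{proof}

Thus the convexity condition (Assumption C) of \cite{lacker} is not needed for the equality of values.

Yong and Zhang \cite{yong} consider bounded measurable path-dependent $b$, $\sigma$, and $g$, with $k=1$ and $f=0$. They define $V^o$ and $V^c$ as the suprema of $E[g(X)]$ over those controls for which $\alpha$ is adapted to $W$ and to $X$, respectively. They show that $V^o<V^c$ can occur. They also prove $V^o\le V^c$ in two cases: for uncontrolled drift with positive definite volatility, and for state dependent data under convexity. No such assumption is needed.

\begin{corollary}
In this setting $V^c$ equals the supremum over all controls. In particular $V^o\le V^c$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:general} in the path-dependent case. The process $u(t,X_{\cdot\wedge t})$ is progressively measurable for the filtration of $X$.
\end{proof}

\subsection{Limits of the results}\label{sec:examples}

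In the following examples $d=d'=T=1$, $X_0=0$, and the drift equals the action.

\begin{example}
Let $A=\{-1,1\}$ and $\sigma=1$. Let $\alpha_t:=\xi$, where $\xi$ is a symmetric random sign independent of $W$. Then no Markov control has the marginals $\bar\mu_t:=\Law(\xi t+W_t)$. Consequently, Theorem \ref{thm:exact} fails for countably many bounded continuous rewards, and Theorem \ref{thm:mkv} fails for $\varepsilon=0$. The mean field problem with running reward $-\cW_2(\mu_t,\bar\mu_t)$ has an optimal control but no optimal Markov control.
\end{example}

\begin{proof}
One has $E[\xi\,|\,X_t]=\tanh X_t$. Suppose that a Markov control with feedback $u$ has the same marginals, and let $p_t>0$ be the density of $\bar\mu_t$. It\^o's formula shows that, for almost every $t$,
\[\int\varphi'(x)\big(u(t,x)-\tanh x\big)p_t(x)\,dx=0\quad\text{for all }\varphi\in C_c^\infty(\R).\]
So $(u(t,\cdot)-\tanh)p_t$ is constant and integrable, hence zero. This contradicts $|u|=1$. The remaining claims follow, because countably many bounded continuous running rewards determine the marginals.
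\end{proof}

\begin{example}
Let $A=[-1,1]$ and $\sigma=0$. The control $\alpha_t:=\xi$ satisfies $E[X_1]=0$ and $E[X_1^2]=1$, and it is Markov with $u(t,x)=\mathrm{sgn}(x)$. On the other hand, $\mathrm{Var}(X_1)=0$ for every Markov control whose closed-loop equation has a unique solution in law. Hence uniqueness, and in particular Lipschitz continuity of the feedback, cannot be added to the conclusion of either theorem.
\end{example}

\begin{proof}
As $\sigma=0$, almost every path of a weak solution is itself a deterministic solution. Uniqueness in law therefore forces $X$ to be deterministic. The variance is the reward associated with $g(x,\mu)=(x-\int y\,\mu(dy))^2$, which satisfies (H1) and (H3).
\end{proof}

\begin{example}
Let $A=\{-1,1\}$, $\sigma=0$, $f(t,x,a)=x^2$, and $g=0$. The relaxed control which gives equal weight to both actions has $X\equiv0$ and performance zero. Every control satisfies $|\dot X_t|=1$ almost everywhere and so has positive performance. Thus Theorem \ref{thm:exact} does not extend to relaxed controls. In the proof, this is reflected in Step 1 of Lemma \ref{lem:paste}, which uses the continuity in $L^1$ of the translates of $\alpha$.
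\end{example}

\appendix

\section{Controlled martingale problems}\label{app:mp}

Let $A\subset[0,1]$ be compact. For $\omega=(x,a)\in\X\times L^1([0,T];A)$ put $X_t(\omega):=x_t$. Let $\cF_t$ be generated by the continuous maps $\omega\mapsto(x_s,\int_0^sa_r\,dr)$ with $s\le t$. Define $\alpha_t(\omega):=\limsup_nn\int_{(t-1/n)^+}^ta_r\,dr$ if this number belongs to $A$, and $\alpha_t(\omega):=\min A$ otherwise. Then $\alpha$ is progressively measurable, and $\alpha_t(\omega)=a_t$ for almost every $t$.

By It\^o's formula, the law of every control belongs to $\cC$. Conversely, under $P\in\cC$ the process $X-X_0-\int_0^\cdot b\,dt$ is a continuous martingale with quadratic variation $\int_0^\cdot c\,dt$. On an extension of the space it can be written as $\int_0^\cdot\sigma\,dW$ for a Brownian motion $W$; see \cite[Sections 3.4 and 5.4]{karatzas}. Hence $P$ is the law of a control.

Suppose that $m_P(|b|+|\sigma|^2)<\infty$. Then the martingale condition is equivalent to the identities $E_P[H(M^\varphi_s-M^\varphi_r)]=0$, where $\varphi$ runs through a countable subset of $C_c^\infty(\R^d)$ which is dense for the $C^2$-norm, $r\le s$ run through a countable dense set of times, and $H$ runs through a countable family of bounded continuous functions which contains $1$, is stable under products, and generates $\cF_r$. In particular, a mixture of elements of $\cC$ belongs to $\cC$ as soon as it satisfies the integrability condition.

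\section{McKean--Vlasov equations}\label{app:mkv}

Assume (H1)--(H3). Below, $C$ denotes constants which depend only on the data.

\begin{lemma}\label{lem:stability}
Let $\mu$ be a continuous flow in $\cP_2$, and let $\alpha,\bar\alpha$ be square integrable progressively measurable $A$-valued processes on the same space. Let $X$ solve the equation with frozen coefficients $(b,\sigma)(t,X_t,\mu_t,\alpha_t)$. Then \eqref{eq:mkv}, with $\bar\alpha$ and with the same $X_0$ and $W$, has a unique square integrable solution $\bar X$, and
\begin{align*}
E[\|\bar X-X\|^2]\le{}&C\sup_{t\le T}\cW_2(\Law(X_t),\mu_t)^2\\
&+C\,E\Big[\int_0^T\big|(b,\sigma)(t,X_t,\mu_t,\bar\alpha_t)-(b,\sigma)(t,X_t,\mu_t,\alpha_t)\big|^2dt\Big].
\end{align*}
\end{lemma}

\begin{proof}
Existence and uniqueness for McKean--Vlasov equations with random Lipschitz coefficients is \cite[Theorem 4.21]{carmona}. The estimate follows from (H2), the inequalities of Doob and Gronwall, and
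\[\cW_2(\Law(\bar X_t),\mu_t)\le E[|\bar X_t-X_t|^2]^{1/2}+\cW_2(\Law(X_t),\mu_t).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:compact}
Let $A$ be finite and put $\cK:=\bigcup_{P\in\cM}\cC(\mu^P)$. The laws of $X$ under the elements of $\cK$ are relatively compact for the quadratic Wasserstein distance on $\X$. If $Q_n\in\cK$, $P\in\cM$, and $m_{Q_n}\to m_P$ weakly, then
\begin{itemize}
\item[(a)] $\sup_t\cW_2(\mu^{Q_n}_t,\mu^P_t)\to0$,
\item[(b)] $m_{Q_n}(F)\to m_P(F)$ for every bounded Borel $F$ which is continuous in $x$,
\item[(c)] $J(Q_n)\to J(P)$, provided that $Q_n\in\cM$ for all $n$.
\end{itemize}
\end{lemma}

\begin{proof}
By (H3) and Gronwall's inequality, the second moments of $\mu^P_t$ are bounded uniformly in $P\in\cM$ and $t$. Under every $Q\in\cK$ the coefficients are thus bounded by $C(1+|X_t|)$. The Burkholder--Davis--Gundy inequality then gives
\[E_Q[\|X\|^4\,|\,X_0]\le C(1+|X_0|^4),\quad E_Q[|X_t-X_s|^4\,|\,X_0]\le C(1+|X_0|^4)|t-s|^2.\]
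Since $X_0\sim\nu\in\cP_2$, the laws of $X$ are tight and $\|X\|^2$ is uniformly integrable. This is the asserted compactness.

The flows $\mu^{Q_n}$ are therefore relatively compact in $C([0,T];\cP_2)$. Every limit point $\mu$ satisfies $dt\,\mu_t(dx)=dt\,\mu^P_t(dx)$, which proves (a).

For (b), tightness allows one to assume that $F$ vanishes for large $|x|$. Then $t\mapsto F(t,\cdot,\cdot)$ is a bounded measurable map into the separable space $C_0(\R^d\times A)$, and so it is a limit in $L^1(dt)$ of continuous maps. All occupation measures have the time marginal $dt$, hence (b) follows from weak convergence.

For (c), by (H3) and uniform integrability one may assume that $f$ and $g$ vanish for large $|x|$. By (a), (H1), and bounded convergence,
\[\int_0^T\sup_{x,a}\big|f(t,x,\mu^{Q_n}_t,a)-f(t,x,\mu^P_t,a)\big|\,dt\to0.\]
Together with (b) this gives the convergence of the running rewards. Likewise $g(\cdot,\mu^{Q_n}_T)\to g(\cdot,\mu^P_T)$ uniformly, so the terminal rewards converge by (a).
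\end{proof}

\end{document}
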